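\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Subspace Packings -- A Counting Proof of the Linkage Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

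\begin{abstract}
A \emph{covering Grassmannian code} is a set of $k$-subspaces of $\F_q^n$, any
$\alpha$ of which span a subspace of dimension at least $k+\delta$. These codes
are dual to \emph{subspace packings}. Etzion, Kurz, Otal, and \"Ozbudak obtained
three lower bounds on their size by generalizing the linkage construction.

We derive the three bounds from one stronger inequality with a short,
self-contained proof. It counts the codewords inside a subspace of dimension less
than $k+\delta$, and the count depends only on the dimension in which that
subspace meets a fixed one. The original statement also allows $\delta=1$ with
$\alpha\geq 3$. We show that each such instance is false, and we prove all the
others.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In network coding~\cite{ACLY00} the nodes of a network may combine the packets
they receive. K\"otter and Kschischang~\cite{KoKs08} showed that sets of
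subspaces are the natural error-correcting codes when the combinations are random.
Sets of subspaces also describe the linear solutions of the generalized
combination networks~\cite{EtWa18}. For that purpose Etzion and
Zhang~\cite{EtZh19} introduced covering Grassmannian codes, in which any $\alpha$
of the $k$-dimensional codewords span a subspace of dimension at least $k+\delta$.
Their orthogonal complements form subspace packings, the $q$-analogs of packing
designs.

For $\alpha=2$ these are the constant-dimension codes, and many of the best ones
come from \emph{linkage}. One extends the generator matrices of a shorter code by
the matrices of a maximum rank distance (MRD) code, and then appends a second
code. This method, which generalizes the lifting of~\cite{SKK08}, is due to
Gluesing-Luerssen and Troha~\cite{GLT16} and to Silberstein and
Trautmann~\cite{SiTr15}. Heinlein and Kurz~\cite{HeKu17} enlarged the appended
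code, and Kurz~\cite{Kurz19} observed that its codewords only have to meet a fixed
subspace in dimension at least $\delta$.

Etzion, Kurz, Otal, and \"Ozbudak~\cite{EKOO18,EKOO} extended linkage to
$\alpha>2$. Their theorem consists of three bounds, each with its own
construction. The proof starts from the existence of MRD codes and of suitable
translates of them~\cite{EtSi13}. It then takes $\alpha$ codewords and reduces
their stacked generator matrices, separately for each of three patterns of
coincidences among the left blocks. Liu et al.~\cite{LWPWS21} later obtained the
first bound by taking $\alpha-1$ copies of a lifted MRD code. That argument needs
repeated codewords, which are excluded in the theorem, and it does not give the
two recursive bounds. The range $\delta>k$ is studied in~\cite{QWXG22,ZhFu26}. We
know of no other proof of the recursive bounds.

The purpose of this work is to give a simpler proof. We fix a small subspace $W$
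and count the codewords in it, as one does in list decoding (see
e.g.~\cite{GNW12}). The kernel and the image of one projection share the dimension
of $W$. The image limits the number of left blocks, the kernel limits the number
of right blocks, and the two numbers never exceed one at the same time. The same
count handles the appended code. No row reduction and no result on MRD codes is
needed: besides linear algebra we use only the bound on the number of roots of a
polynomial. The code itself is that of~\cite{EKOO}, built from
Delsarte--Gabidulin matrices~\cite{Del78,Gab85}. Our contribution is the count,
together with the wider range of parameters that it covers.

Section~\ref{sec:prelim} contains the definitions and a classical rank estimate.
The linkage bound is proved in Section~\ref{subsec:count}. In
Section~\ref{subsec:original} we deduce the theorem of~\cite{EKOO} and determine
exactly when it holds, and in Section~\ref{subsec:packings} we pass to subspace
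packings. Section~\ref{sec:problems} closes with two open problems.

\section{Basic Definitions and Linearized Polynomials}
\label{sec:prelim}

A $k$-subspace is a subspace of dimension $k$, and $\gauss{n}{k}$ is the number of
$k$-subspaces of $\F_q^n$. An $\alpha$-$(n,k,\delta)_q^c$ \emph{covering
Grassmannian code} is a set of $k$-subspaces of $\F_q^n$ in which any $\alpha$
distinct members span a subspace of dimension at least $k+\delta$. Its largest
possible size is $\cB_q(n,k,\delta;\alpha)$. With $\lambda=\alpha-1$, the defining
condition says that
\begin{equation}
\label{eq:def}
\text{every subspace of dimension less than $k+\delta$ contains at most
$\lambda$ codewords.}
\end{equation}
For $k\leq n<k+\delta$ this gives
$\cB_q(n,k,\delta;\alpha)=\min\{\lambda,\gauss{n}{k}\}$, in agreement with the
convention of~\cite{EKOO}. In particular, $\cB_q(k,k,\delta;\alpha)=1$.

Given positive integers $k$ and $t$, put
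\[
M=\max\{k,t\},\qquad m=\min\{k,t\},
\]
and fix a basis of $\F_{q^M}$ over $\F_q$. A \emph{linearized polynomial}
$f=\sum_i f_ix^{q^i}$ with $f_i\in\F_{q^M}$ defines an $\F_q$-linear map of
$\F_{q^M}$, and hence an $M\times M$ matrix over $\F_q$. Let $A(f)$ be the upper
left $k\times t$ block of this matrix. Clearly $A(f)-A(g)=A(f-g)$. For $f\neq0$ we
write $\deg_q f$ for the largest $i$ with $f_i\neq 0$. The following estimate is
the classical one behind~\cite{Del78,Gab85}.

\begin{lemma}
\label{lem:rank}
If $f\neq0$, then $\rk A(f)\geq m-\deg_q f$.
\end{lemma}
\begin{proof}
Let $j=\deg_q f$. As $f$ has at most $q^j$ roots, its $M\times M$ matrix has rank
at least $M-j$. We obtain $A(f)$ by deleting $M-m$ rows or columns, and each
deletion lowers the rank by at most one.
\end{proof}

\section{Linkage for Codes and Packings}
\label{sec:linkage}

\subsection{A single linkage bound}
\label{subsec:count}

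\begin{theorem}
\label{thm:main}
Let $1\leq\delta\leq k$ and $\delta\leq t\leq n-k$, and put $M=\max\{k,t\}$,
$m=\min\{k,t\}$. Let $1\leq\lambda\leq q^M$, with $\lambda=1$ if $\delta=1$, and
let $\alpha=\lambda+1$. Then
\[
\cB_q(n,k,\delta;\alpha)\geq
\lambda q^{M(m-\delta+1)}\,\cB_q(n-t,k,\delta;\alpha)
+\cB_q(t+k-\delta,k,\delta;\alpha).
\]
\end{theorem}

Let $\pi\colon\F_q^n\to\F_q^{n-t}$ delete the last $t$ coordinates, and let
$F=\ker\pi$. Let $Z$ consist of the vectors supported on the last $t+k-\delta$
coordinates, so that $F$ has codimension $k-\delta$ in $Z$.

\begin{construction}
\label{const}
Put $r=m-\delta+1$ and choose $\Lambda\subseteq\F_{q^M}$ with $0\in\Lambda$ and
$\#\Lambda=\lambda$. Let
\[
\cP=\Big\{\sum_{i=0}^{r}f_ix^{q^i}\;:\;
f_0,\dots,f_{r-1}\in\F_{q^M},\ f_r\in\Lambda\Big\}.
\]
Take largest sets $\cD$ and $\cE$ of $k$-subspaces of $\F_q^{n-t}$ and of $Z$,
respectively, which satisfy~\eqref{eq:def}. Fix a $k\times(n-t)$ generator matrix
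$G_U$ for each $U\in\cD$. The code $\cC$ consists of the members of $\cE$ and the
$k$-subspaces
\[
L(U,f)=\operatorname{rowspace}\big(G_U\mid A(f)\big),\qquad U\in\cD,\ f\in\cP.
\]
\end{construction}

\begin{claim}
\label{claim}
A subspace $W\leq\F_q^n$ with $\dim W<k+\delta$ contains at most $\lambda$ members
of~$\cC$.
\end{claim}
\begin{proof}
Let $d=\dim(W\cap F)$. We make three observations.
\begin{itemize}
\item[(a)] If $L(U,f)\leq W$, then $U\leq\pi(W)$, and
$\dim\pi(W)\leq k+\delta-1-d$.
\item[(b)] If $L(U,f),L(U,g)\leq W$ and $f\neq g$, then $\deg_q(f-g)\geq m-d$.
Indeed, the rows of $(0\mid A(f-g))$ lie in $W\cap F$, so Lemma~\ref{lem:rank}
applies with $\rk A(f-g)\leq d$.
\item[(c)] If $W$ contains some $Y\in\cE$, then
$d\geq\dim(Y\cap F)\geq k-(k-\delta)=\delta$.
\end{itemize}
They give the following upper bounds for the codewords in $W$.
\[
\begin{array}{lccc}
\toprule
 & \text{choices of }U & \text{choices of $f$, given $U$} & \text{members of }\cE\\
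\midrule
d<\delta-1 & \lambda & 1 & 0\\
d=\delta-1 & 1 & \lambda & 0\\
d>\delta-1 & 0 & - & \lambda\\
\bottomrule
\end{array}
\]
The first column follows from (a), since $\dim\pi(W)$ is less than $k+\delta$, at
most $k$, and less than $k$, respectively. The second follows from (b): for
$d<\delta-1$ it would give $\deg_q(f-g)>r$, which is impossible, and for
$d=\delta-1$ it gives $f_r\neq g_r$. The third follows from (c) and
from~\eqref{eq:def} for $\cE$. Each row allows at most $\lambda$ codewords in
total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{claim}, $\cC$ satisfies~\eqref{eq:def}. Since
$\#\cP=\lambda q^{Mr}$, it remains to see that no codeword is listed twice. Take
$W=L(U,f)$, for which $d=0$. It is not in $\cE$ by (c), and it determines
$U=\pi(W)$. It also determines $f$ by (b), because $\cP$ involves only powers
$x^{q^i}$ with $i<m$: either $\delta\geq2$ and $r<m$, or $\delta=1$, $r=m$, and
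$\Lambda=\{0\}$.
\end{proof}

\subsection{The three original bounds}
\label{subsec:original}

The next statement is the theorem of~\cite[Subsection~4.1]{EKOO}, with the added
hypothesis that $\delta\geq2$ or $\alpha=2$. Proposition~\ref{prop:false} shows
that this hypothesis removes only false instances.

\begin{corollary}
\label{cor:ekoo}
Let $1\leq\delta\leq k$, $k+\delta\leq n$, and $2\leq\alpha\leq q^k+1$. Suppose
that $\delta\geq2$ or $\alpha=2$.
\begin{enumerate}
\item For $n<k+2\delta$,
\[
\cB_q(n,k,\delta;\alpha)\geq
(\alpha-1)q^{\max\{k,n-k\}(\min\{k,n-k\}-\delta+1)}.
\]
\item For $n\geq k+2\delta$ and $\delta\leq t\leq n-k-\delta$:
\begin{enumerate}
\item if $t<k$, then
\[
\cB_q(n,k,\delta;\alpha)\geq(\alpha-1)q^{k(t-\delta+1)}\cB_q(n-t,k,\delta;\alpha);
\]
\item if $t\geq k$, then
\[
\cB_q(n,k,\delta;\alpha)\geq(\alpha-1)q^{t(k-\delta+1)}\cB_q(n-t,k,\delta;\alpha)
+\cB_q(t+k-\delta,k,\delta;\alpha).
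\]
\end{enumerate}
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\lambda=\alpha-1\leq q^k\leq q^M$. This gives
(2b), and it gives (2a) after dropping the last summand. For (1), take $t=n-k$,
use $\cB_q(k,k,\delta;\alpha)=1$, and again drop the last summand.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} adds a positive term to (1) and to (2a). It also removes
the condition $n<k+2\delta$ from (1), allows $t$ up to $n-k$, and for
$\delta\geq2$ allows $\alpha-1$ up to $q^{\max\{k,t\}}$.
\end{remark}

For $\delta=1$ an MRD code is the whole matrix space, so the disjoint translates
used in~\cite{EKOO} do not exist when $\alpha\geq3$. The bounds themselves fail as
well. For example, (1) would give four distinct $1$-subspaces of $\F_2^2$.

\begin{proposition}
\label{prop:false}
If $\delta=1$ and $\alpha\geq3$, then each inequality in Corollary~\ref{cor:ekoo}
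is false for all values of the remaining parameters allowed there.
\end{proposition}
\begin{proof}
Two distinct $k$-subspaces span a subspace of dimension at least $k+1$, so
$\cB_q(n,k,1;\alpha)=\gauss{n}{k}$. In (1) we have $n=k+1$, and
$\gauss{k+1}{k}=1+q+\dots+q^k<2q^k\leq(\alpha-1)q^k$. In (2) both right-hand sides
are at least $2q^{kt}\gauss{n-t}{k}$. This exceeds $\gauss{n}{k}$, since
$n-t\geq k+1$ gives
\[
\frac{q^{kt}\gauss{n-t}{k}}{\gauss{n}{k}}
=\prod_{i=0}^{k-1}\frac{q^{n-i}-q^t}{q^{n-i}-1}
>\prod_{i=0}^{k-1}\big(1-q^{-(n-t-i)}\big)
>1-\sum_{j\geq2}2^{-j}=\frac12.\qedhere
\]
\end{proof}

\subsection{Bounds for subspace packings}
\label{subsec:packings}

Let $\cA_q(n,k,t;\lambda)$ be the largest size of a set of $k$-subspaces of
$\F_q^n$ in which no $t$-subspace lies in more than $\lambda$ members. For
$t\leq0$ we set $\cA_q(n,k,t;\lambda)=\min\{\lambda,\gauss{n}{k}\}$. Taking
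orthogonal complements in~\eqref{eq:def} gives the identity of~\cite{EtZh19},
\[
\cA_q(n,k,t;\lambda)=\cB_q(n,n-k,k-t+1;\lambda+1).
\]
Substituting $(n-k,\,k-t+1,\,s)$ for $(k,\delta,t)$ in Theorem~\ref{thm:main} we
obtain:

\begin{corollary}
\label{cor:packing}
Let $1\leq t<k$, $s\leq k$, $k-t+1\leq\min\{s,n-k\}$, and
$1\leq\lambda\leq q^{\max\{s,n-k\}}$. Then
\begin{align*}
\cA_q(n,k,t;\lambda)\geq{}&
\lambda q^{\max\{s,n-k\}(\min\{s,n-k\}-k+t)}\,\cA_q(n-s,k-s,t-s;\lambda)\\
&+\cA_q(n+s-2k+t-1,\;s-k+t-1,\;s-2k+2t-1;\lambda).
\end{align*}
\end{corollary}

For $s\geq n-k$ the exponent is $s(n-2k+t)$. The exponent $t(n-2k+t)$ and the
argument $s-2k-2t-1$ in the corresponding corollary of~\cite{EKOO} appear to be
misprints. As an example of the wider range, take $s=4$ and the value
$\cA_2(6,2,1;2)=42$ from the tables of~\cite{EKOO}. Then
\[
\cA_2(8,4,3;2)\geq 2\cdot2^{12}+42=8234,
\]
while those tables list the lower bound $6933$.

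\section{Conclusion and Open Problems}
\label{sec:problems}

The linkage bounds for covering Grassmannian codes follow from one count, governed
by $\dim(W\cap F)$. This proves the theorem of~\cite{EKOO} for all parameters for
which it is true. The count suggests two questions.

First, the subspace $Z$ enters the proof of Claim~\ref{claim} only through (c).
Hence $\cE$ may be any code satisfying~\eqref{eq:def} whose members meet $F$ in
dimension at least $\delta$, which extends the observation of Kurz~\cite{Kurz19}
to $\lambda>1$. How large can such a code be?

Second, the table uses only the products $\lambda\cdot1$ and $1\cdot\lambda$. Can
other factorizations $\lambda_1\lambda_2\leq\lambda$ in the intermediate
dimensions give larger codes, or reach the range $\delta>k$?

\end{document}
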